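# THE RATE OF THE MILSTEIN SCHEME FOR SDEs DRIVEN BY CONTINUOUS SEMIMARTINGALES WITH ARBITRARY DRIFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the Milstein scheme to converge at rate $1/n$ for all equations with $\mathcal C^4$ coefficients driven by a given continuous semimartingale. Nothing is assumed about the finite variation part. In particular, this rate always forces the quadratic variation to have a density in $L^3$. We also characterize convergence in law of the normalized errors and identify the limit. For $\mathcal C^2$ coefficients, the known limit theorem is extended from drift densities in $L^2$ to drift densities in $L^{3/2}$, and this exponent is optimal.

## 1. Introduction

Let $Y=H+A$ be a continuous semimartingale in $\mathbb R^d$, null at zero, with local martingale part $H$, finite variation part (drift) $A$ and quadratic variation $C$. We study the $q$-dimensional equation

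$$X_t=x_0+\int_0^t f(X_s)\,dY_s,\qquad 0\le t\le1, \tag{1}$$

its Milstein approximation $X^n$ with step $1/n$, and the error $U^n=X^n-X$.

The asymptotic error of the Euler scheme was analyzed by Kurtz and Protter [8] and by Jacod and Protter [6], who found the exact condition for the rate $1/\sqrt n$ when $Y$ is a continuous local martingale. Yan [12] did the same for the Milstein scheme. He proved that, when $A=0$, the rate is $1/n$ for all $\mathcal C^2$ coefficients if and only if

$$C_t=\int_0^t c_s\,ds,\qquad \int_0^1|c_s|^3\,ds<\infty\quad\text{a.s.}, \tag{2}$$

and that $nU^n$ then converges in law. For a nonzero drift he proved convergence under (2) and the hypothesis $dA_t=a_t\,dt$ with $a\in L^2$. He derived (2) only from the property $(\star)$ recalled below, which is stronger than the rate, and he left open the problem of a necessary and sufficient condition ([12], Section 5).

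Later work has treated random partitions [2, 3], Volterra equations [10] and additive noise with absolutely continuous characteristics [4]. To our knowledge the problem of a general drift has remained open. We obtain the following.

(i) For every continuous semimartingale, the rate is $1/n$ for all $\mathcal C^4$ coefficients if and only if (2) holds and an explicit process $D^n$, made of the third-order terms that involve $A$, is bounded in probability (Theorem 4.1). There is a matching criterion for convergence in law (Theorem 4.2).

(ii) For $\mathcal C^2$ coefficients, we determine exactly when $nU^n$ has $(\star)$. For a scalar driver with monotone drift, this is also the exact condition for the rate (Theorem 4.3).

(iii) If $a\in L^{3/2}$, then the rate $1/n$, convergence in law and (2) are all equivalent (Theorem 4.4). The exponent $3/2$ cannot be lowered.

(iv) No criterion in terms of $(A,C)$ alone exists, and the criterion in (i) becomes false if $\mathcal C^4$ is replaced by $\mathcal C^2$. We do not determine the exact condition for the rate alone with $\mathcal C^2$ or $\mathcal C^3$ coefficients and a general drift.

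The main difficulty is the necessity of (2). An adapted drift might steer the error back towards zero and so hide a large martingale part. We show that it cannot do this on all the grids $m\le n<2m$ at once, because it has too little metric entropy.

**Definition** ([6, 12]). A sequence of continuous semimartingales, null at zero, has $(\star)$ if the quadratic variations of their martingale parts and the total variations of their finite variation parts on $[0,1]$ are tight.

Section 2 relates $U^n$ to iterated integrals of $Y$ without using $(\star)$. Section 3 proves the necessity of (2). The main theorems are in Section 4, four examples are in Section 5, and the lemmas are collected in Section 6.

## 2. Results on the error distribution

A *$\mathcal C^r$ equation* is (1) with any $q$, any $x_0$ and any $r$ times continuously differentiable $f$ of at most linear growth. Let $f_j$ be the $j$th column of $f$, and put $g_{kl}=(Df_l)f_k$.

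Write $t_i=i/n$ and $I_i=(t_{i-1},t_i]$, and let $n(s)=t_{i-1}$ for $s\in I_i$. For a process $V$, put $V_s^{(n)}=V_s-V_{n(s)}$, $\Delta_iV=V_{t_i}-V_{t_{i-1}}$ and $V^*=\sup_{t\le1}|V_t|$. The scheme is

$$X^n_t=x_0+\sum_l\int_0^t\Big[f_l(X^n_{n(s)})+\sum_k g_{kl}(X^n_{n(s)})Y_s^{k(n)}\Big]dY^l_s .$$

We write $V^n=O_P(1)$ if $V^{n*}$ is tight, and $V^n=o_P(1)$ if $V^{n*}\to0$ in probability. *The rate is $1/n$* means $nU^n=O_P(1)$. Convergence in law for the uniform topology is denoted by $\Rightarrow$. The constant $\kappa$ may change from line to line.

We often use the following standard fact. If $V$ is a fixed continuous semimartingale and the predictable processes $F^n$ are $O_P(1)$, then the laws of $\int F^ndV$ are tight for the uniform topology. If $F^n=o_P(1)$, then $\int F^ndV=o_P(1)$.

Define

$$S_s^{nkl}=\int_{n(s)}^sY_r^{k(n)}dY^l_r,\qquad \Gamma^n_s=\big(S^n_s,\;Y^{(n)}_sY_s^{(n)\tau}\big),$$

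and, as in [12],

$$M^{njkl}=\int S^{nkl}\,dY^j,\qquad N^{njkl}=\int Y^{k(n)}Y^{l(n)}\,dY^j .$$

Writing $\Gamma^n(H)$ and $K^n(H)$ for the quantities built from $H$ in place of $Y$, set

$$K^n=n(M^n,N^n)=n\int\Gamma^n\otimes dY,\qquad D^n=K^n-K^n(H).$$

By Itô's formula,

$$J^{nj}:=n\big(N^{njjj}-2M^{njjj}\big)=n\int C^{jj(n)}\,dY^j. \tag{3}$$

Let $\bar C=\operatorname{tr}C$, and let $|A|$ be the variation process of $A$. Put

$$v_i=\Delta_i\bar C,\qquad w_i=\Delta_i|A|,\qquad r_i=\sup_{I_i}|\Gamma^n|^{1/2},\qquad h_i=\sup_{I_i}|\Gamma^n(H)|^{1/2}.$$

Under (2), Hölder's inequality gives

$$n^2\sum_iv_i^3\le\int_0^1(\operatorname{tr}c_s)^3ds,\qquad \bar v_n:=n^{2/3}\max_iv_i\to0 . \tag{4}$$

Also $n^2\sum h_i^6$ is then tight, by Lemma 6.2. Finally, an integration by parts in $\int A^{(n)}dH^\tau$ shows that

$$|\Gamma^n-\Gamma^n(H)|\le\kappa\,w_i\Big(h_i+\sup_{I_i}|Y^{(n)}|\Big)\quad\text{on }I_i. \tag{5}$$

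The idea of recovering $K^n$ from special equations comes from [6, 12]. The third test function below gives additional information.

**Theorem 2.1.**

(a) *If $nU^n=O_P(1)$ for every $\mathcal C^\infty$ equation, then $K^n=O_P(1)$, and each $C^{jj}$ has an a.s. square integrable density.*

(b) *If $(Y,nU^n)$ converges in law for every $\mathcal C^\infty$ equation, then so does $(Y,K^n)$. If $nU^n$ has $(\star)$ for every such equation, then so has $K^n$.*

*Proof.* Let $\xi=(y,z)$ start at $0$ and solve $dy=dY$, $dz^{kl}=y^kdY^l$. The scheme reproduces $\xi$ exactly. Adjoin a coordinate with differential $F(\xi)\,dY^j$. Its error is

$$-\int\Big[F(\xi_s)-F(\xi_{n(s)})-\sum_k(L_kF)(\xi_{n(s)})Y_s^{k(n)}\Big]dY_s^j,\qquad L_k=\partial_{y^k}+\sum_ly^l\partial_{z^{lk}} .$$

Take $F=z^{kl}$, $F=y^ky^l$ and $F=y^j((y^j)^2-2z^{jj})$. The integrand is then $S^{nkl}$, $Y^{k(n)}Y^{l(n)}$ and $Y^jC^{jj(n)}$, respectively.

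Adjoin all these coordinates, multiplying each $F$ by a smooth cutoff equal to $1$ on the ball of radius $R$. This gives a $\mathcal C^\infty$ equation. On the event $\{\xi^*<R\}$, both $K^n$ and $\int Y^jdJ^{nj}$ are among the coordinates of $-nU^n$. This event does not depend on $n$, and its probability tends to $1$ as $R\to\infty$. This proves (b) and the first claim of (a).

Under the hypothesis of (a), the variables

$$\frac n2\sum_i(\Delta_iC^{jj})^2=[J^{nj},Y^j]_1=Y^j_1J^{nj}_1-\int_0^1J^{nj}dY^j-\int_0^1Y^jdJ^{nj}$$

are therefore tight. Along $n=2^k$, the step functions with values $n\Delta_iC^{jj}$ form a martingale on $([0,1],ds)$. Their $L^2$ norms increase and are tight, hence are a.s. bounded. So these functions converge in $L^2$ to a density of $C^{jj}$. □

For $K=(M,N)$, define

$$\Phi(x)K=\sum_{j,k,l}\big[(Df_j)g_{kl}(x)\,M^{jkl}+\chi_{jkl}(x)\,N^{jkl}\big],\qquad \chi_{jkl}=\tfrac12D^2f_j(f_k,f_l),$$

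$$B_t=\frac12\sum_{j,k,l,p}\int_0^t\big((D\chi_{jkl})f_p\big)(X_s)\,c_s^{kl}c_s^{jp}\,ds .$$

If $f\in\mathcal C^4$, then $\Phi(X)$ is a continuous semimartingale.

**Theorem 2.2.** *Assume (2) and $K^n=O_P(1)$. Then $nU^n=O_P(1)$ for every $\mathcal C^4$ equation. If moreover $(Y,K^n)\Rightarrow(Y,K)$, then $(Y,K^n,nU^n)\Rightarrow(Y,K,U)$, where*

$$U_t=\sum_j\int_0^tDf_j(X_s)U_s\,dY_s^j-\Phi(X_t)K_t+\int_0^td\Phi(X_s)\,K_s+B_t . \tag{6}$$

The limit $K$ is not assumed to be a semimartingale. The use of integration by parts to bypass $(\star)$ goes back to the treatment of Wong–Zakai corrections in [7, 8].

*Proof.* **Step 1: the error equation.** In all estimates we may assume that $f$ has compact support and that $Y$, $\int YdY^\tau$, $|A|$ and $\int|c|^3ds$ are bounded. Indeed, stopping $Y$ merely stops $X$, $X^n$ and $K^n$. Altering $f$ outside the ball of radius $R$ changes neither $X$ nor $X^n$ on the event that the altered solution stays in the ball of radius $R-1$ and its error is less than $1$.

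Put

$$R^n_{l,s}=f_l(X_s)-f_l(X_{n(s)})-\sum_kg_{kl}(X_{n(s)})Y_s^{k(n)},\qquad E^n=\sum_l\int R^n_l\,dY^l .$$

Then

$$X^{(n)}_s=f(X_{n(s)})Y_s^{(n)}+\sum_{k,l}g_{kl}(X_{n(s)})S_s^{nkl}+E_s^{n(n)} . \tag{7}$$

In particular $E^{n(n)}$ is uniformly bounded, as are $X$, $Y^{(n)}$ and $S^n$. By the mean value theorem,

$$U^n=\sum_l\int\beta^{n}_{l,s}\,U^n_{n(s)}\,dY_s^l-E^n, \tag{8}$$

where the matrices $\beta^n_l$ are predictable and uniformly bounded. If $U^n=o_P(1)$, then $\beta_l^n-Df_l(X)=o_P(1)$.

Expand $R^n_l$ to second order about $X_{n(s)}$, insert (7), and replace $\Phi(X_{n(s)})$ by $\Phi(X_s)$. This gives

$$nE^n=\int\Phi(X)\,dK^n+\int F^ndY,\qquad |F^n|\le\kappa n\big(\omega^n+|E^{n(n)}|\big), \tag{9}$$

where $\omega^n=|Y^{(n)}|^3+|Y^{(n)}||S^n|+|S^n|^2$.

**Step 2: bounds within one cell.** By Itô's formula, with all integrals over $[n(s),s]$,

$$(Y^{j(n)})^3=3(N^{njjj})^{(n)}+3\int Y^{j(n)}dC^{jj},$$

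$$Y^{j(n)}S^{nkl}=(M^{njkl})^{(n)}+(N^{nljk})^{(n)}+\int Y^{k(n)}dC^{jl},$$

$$|S^n|^2=2\sum_{k,l}\int S^{nkl}Y^{k(n)}dY^l+\int|Y^{(n)}|^2d\bar C .$$

Let $y_n=n^{1/3}\sup|Y^{(n)}|$ and $k_n=\sup|K^{n(n)}|$. The first two identities give

$$y_n^3+n\sup|Y^{(n)}||S^n|\le\kappa(k_n+y_n\bar v_n).$$

Hence the left side is tight, and it tends to zero in probability if $k_n$ does. Multiply the third identity by $n$. Its first integrand is covered by this bound, and its last term is at most $n^{-1/3}y_n^2\bar v_n$. Thus $n\omega^n=O_P(1)$, and $n\omega^n=o_P(1)$ if $k_n\to0$ in probability.

**Step 3: the rate.** By (5),

$$n\int_0^1|\Gamma^n-\Gamma^n(H)|\,d\bar C\le\kappa|A|_1\,\bar v_n\Big(n^{1/3}\max_ih_i+y_n\Big)\to0$$

in probability. Together with Lemma 6.3, this shows that the covariation of $\Phi(X)$ and $K^n$ is $B+o_P(1)$. Therefore

$$\int_0^t\Phi(X)\,dK^n=\Phi(X_t)K^n_t-\int_0^td\Phi(X)\,K^n-B_t+o_P(1), \tag{10}$$

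which is $O_P(1)$. Apply Lemma 6.1 first to (9) and then to (8). It gives $nE^n=O_P(1)$ and $nU^n=O_P(1)$.

**Step 4: the limit.** Suppose that $(Y,K^n)$ converges. Then $k_n\to0$ in probability. By (9) and (10), the laws of $nE^n$ are tight for the uniform topology. Hence $nE^{n(n)}=o_P(1)$, and so $F^n=o_P(1)$. By (8), the laws of $nU^n$ are also tight.

It follows that $nU^n$ satisfies (6) with $K^n$ in place of $K$, up to an $o_P(1)$ term. This assertion survives removal of the localization.

We now use Theorems 2.2 and 5.4 of [7] in the following form. Let $Z$ be a fixed continuous semimartingale and let $V^n$ be continuous adapted processes with $(Z,V^n)\Rightarrow(Z,V)$. Then $Z$ is a semimartingale in a filtration to which $V$ is adapted. Moreover, the integrals $\int V^ndZ$, and the solutions of linear equations driven by $Z$ with additive term $V^n$, converge jointly to their counterparts for $V$.

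The integrators $\Phi(X)$ and $\sum_j\int Df_j(X)dY^j$ are measurable functions of $Y$, so they may be adjoined to $(Y,K^n)$ without affecting convergence. This yields (6). □

## 3. The quadratic variation

We now pass from $L^2$ to $L^3$.

**Theorem 3.1.** *Let $Y$ be a real continuous semimartingale whose quadratic variation has a density $c$ with $\int_0^1c_s^2\,ds<\infty$ a.s. If $J^n=n\int C^{(n)}dY$ is $O_P(1)$, then $\int_0^1c_s^3\,ds<\infty$ a.s.*

We regard a family $x=(x_n)_{m\le n<2m}$ as a vector in $\mathbb R^m$, with norm given by $\|x\|_m^2=m^{-1}\sum x_n^2$. Let $\theta_n(s)=n\,(s-n(s))$ and $\psi_n=\theta_n-1/2$.

*Proof.* Suppose the conclusion fails. After stopping $Y$, we have, for some $L\ge1$,

$$\int_0^1c_s^2\,ds+|A|_1\le L,\qquad p_0:=P\Big(\int_0^1c_s^3\,ds=\infty\Big)>0 .$$

In this proof $\kappa$ depends only on $L$. Extending the space if necessary, write $H=\int\sqrt c\,dW$ with $W$ a Brownian motion.

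**Step 1: a decomposition.** Fix $\Lambda\ge L$, to be chosen last, and put $\varepsilon=L/\Lambda$. Let $c'=c1_{\{c\le\Lambda\}}$, $C'=\int c'ds$, $C''=C-C'$ and $H''=\int1_{\{c>\Lambda\}}dH$. Then $[H'',H'']=C''$ and $C''_1\le\varepsilon$.

Choose a nonnegative predictable step process $\sigma$, with deterministic jump times and finitely many values, such that

$$\mathbb E\int_0^1(\sigma-c'^{3/2})^2ds\le p_0/10 .$$

For every $u\in L^2[0,1]$ we have $n\int_{n(s)}^su_r\,dr-\theta_n(s)u_s\to0$ in $L^2(ds)$. Indeed, these operators have norm at most $2$, and the claim is clear for continuous $u$. Dominated convergence gives

$$\mathbb E\int_0^1(nC^{(n)}-\theta_nc)^2c'\,ds\to0,\qquad \mathbb E\int_0^1(nC'^{(n)})^2\,dC''\to0 .$$

For the second limit, note that $nC'^{(n)}\le\Lambda$ and that $c'=0$ on the set where $c>\Lambda$. With $G_n=\int_0^1\sigma\psi_n\,dW$, we obtain

$$J^n_1=G_n+\frac12\int_0^1\sigma\,dW+n\int_0^1C^{(n)}dA+n\int_0^1C''^{(n)}dH''+\zeta_n, \tag{11}$$

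where $\limsup_n\mathbb E\zeta_n^2\le1$.

**Step 2: the other terms have small entropy.** The second term on the right of (11) does not depend on $n$. With probability tending to $1$, it is within distance $1$ of an integer in $[-m,m]$. Lemmas 6.4 and 6.5 apply to the third and fourth terms.

Thus, for large $m$, there are a deterministic set $\mathcal Z_m\subset\mathbb R^m$, an event $\Omega_m$ and a random vector $\hat z\in\mathcal Z_m$ such that

$$\log\#\mathcal Z_m\le\kappa\sqrt\varepsilon\,m,\qquad P(\Omega_m^c)\le3\sqrt\varepsilon,\qquad \mathbb E\big[\|J_1-G-\hat z\|_m^21_{\Omega_m}\big]\le\kappa . \tag{12}$$

Choose $\rho\ge1$ with $\sup_nP(|J^n_1|>\rho)+\kappa/\rho^2\le p_0/20$. This choice does not depend on $\Lambda$.

Let $\mathcal E(z)$ be the event that $|G_n+z_n|\le2\rho$ for at least half of the $n\in[m,2m)$. By (12), the proportion of $n$ with $|G_n+\hat z_n|>2\rho$, multiplied by $1_{\Omega_m}$, has expectation at most $p_0/20$. Markov's inequality gives

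$$P\Big(\bigcup_{z\in\mathcal Z_m}\mathcal E(z)\Big)\ge1-p_0/10-3\sqrt\varepsilon . \tag{13}$$

**Step 3: the contradiction.** By monotone convergence, there is $b>0$ with

$$P\big(\|c^{3/2}1_{\{c^{3/2}\le b\}}\|_{L^2}\ge50\rho+1\big)\ge0.9\,p_0 .$$

Now choose $\Lambda\ge b^{2/3}$ so large that $3\sqrt\varepsilon\le p_0/10$ and $\kappa\sqrt\varepsilon<1/(32b^2)$, with $\kappa$ as in (12). By the choice of $\sigma$, the event $\mathcal B=\{\|\sigma\wedge b\|_{L^2}\ge50\rho\}$ has probability at least $0.8\,p_0$.

The process $\sigma$ has finitely many possible paths $u$, and $G_n=\int u\psi_n\,dW$ on $\{\sigma=u\}$. Lemma 6.6 and a union bound over $u$ and $z$ give

$$P\Big(\mathcal B\cap\bigcup_{z\in\mathcal Z_m}\mathcal E(z)\Big)\le\#\{u\}\,\exp\Big(\kappa\sqrt\varepsilon\,m-\frac m{32b^2}\Big)\to0 .$$

By (13), the left side is at least $0.6\,p_0$. This is a contradiction. □

## 4. Continuous semimartingales

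**Theorem 4.1.** *For any continuous semimartingale $Y$ in $\mathbb R^d$, null at zero, the following are equivalent.*

(a) *$nU^n=O_P(1)$ for every $\mathcal C^4$ equation.*

(b) *$nU^n=O_P(1)$ for every $\mathcal C^\infty$ equation.*

(c) *Condition (2) holds and $D^n=O_P(1)$.*

*Proof.* Under (2), the quadratic variation of $K^n(H)$ is at most $\kappa n^2\sum h_i^4v_i$. This is tight by Hölder's inequality, (4) and Lemma 6.2. So, under (2), $D^n=O_P(1)$ is equivalent to $K^n=O_P(1)$.

Theorem 2.2 now gives (c) ⇒ (a), and (a) ⇒ (b) is trivial.

Assume (b). By Theorem 2.1, $K^n=O_P(1)$ and each $C^{jj}$ has a density in $L^2$. By (3) and Theorem 3.1, these densities are in $L^3$. The off-diagonal entries of $dC$ are dominated by $d\bar C$, so (2) holds and (c) follows. □

In particular, the rate $1/n$ for $Y$ implies the rate $1/n$ for its martingale part.

**Remark 4.1.** When $d=1$, we have $3nN^n=n\sum_i[(\Delta_iY)^3-3\Delta_iY\Delta_iC]+3J^n$, with increments stopped at time $t$. So $D^n=O_P(1)$ means that both

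$$n\int_0^tC^{(n)}dA\quad\text{and}\quad n\sum_i\Delta_iA\big[(\Delta_iA)^2+3\Delta_iA\,\Delta_iH+3(\Delta_iH)^2-3\Delta_iC\big]$$

are $O_P(1)$.

We quote two results from [12].

First, under (2), $K^n(H)$ converges stably in law to a continuous local martingale $K^H=(M,N)$ on an extension of the space (Theorem 4.2 there). It is given explicitly by formulas (50) and (51) of that paper, and it satisfies

$$[M^{jkl},Y^p]=0,\qquad [N^{jkl},Y^p]=\tfrac12\int c^{kl}c^{jp}\,ds. \tag{14}$$

Second, suppose $K^n$ has $(\star)$ and $(Y,K^n)\Rightarrow(Y,K)$. Then $(Y,nU^n)\Rightarrow(Y,U)$ for every $\mathcal C^2$ equation (Theorem 2.2 there), where

$$U_t=\sum_j\int_0^tDf_j(X_s)U_s\,dY^j_s-\int_0^t\Phi(X_s)\,dK_s . \tag{15}$$

**Theorem 4.2.** *The sequence $(Y,nU^n)$ converges in law for every $\mathcal C^4$ equation if and only if (2) holds and $(Y,K^n)$ converges in law. The limit is then given by (6).*

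*In particular, if (2) holds and $D^n-D=o_P(1)$ for some process $D$, then there is convergence with $K=K^H+D$. If $D$ has finite variation, (6) reduces to (15).*

*Proof.* Necessity follows from Theorems 4.1 and 2.1(b), and sufficiency from Theorem 2.2. If $D^n-D=o_P(1)$, then $K^n$ converges stably to $K^H+D$. If $D$ has finite variation, (14) shows that $B$ is the covariation of $\Phi(X)$ and $K$. Integration by parts then turns (6) into (15). □

For $\mathcal C^2$ coefficients, the relevant quantity is

$$\Theta_n=n\int_0^1|\Gamma^n_s|\,d|A|_s .$$

**Theorem 4.3.** *For any continuous semimartingale $Y$, null at zero, the following are equivalent.*

(a) *$nU^n$ has $(\star)$ for every $\mathcal C^2$ equation.*

(b) *$K^n$ has $(\star)$.*

(c) *Condition (2) holds and $\Theta_n$ is tight.*

*They imply the rate $1/n$ for every $\mathcal C^2$ equation. If $d=1$ and $A$ is monotone, they are also equivalent to the conditions of Theorem 4.1, and $\Theta_n$ may be replaced by $n\int_0^1[(Y^{(n)})^2+C^{(n)}]\,d|A|$.*

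*Proof.* Theorem 2.1(b) gives (a) ⇒ (b).

Assume (b). The total variation of the finite variation part of $K^n$ is comparable to $\Theta_n$, so $\Theta_n$ is tight. So is $[J^{nj},J^{nj}]_1=\frac13n^2\sum_i(\Delta_iC^{jj})^3$. The dyadic argument in the proof of Theorem 2.1, now in $L^3$, gives (2). Thus (c) holds.

Assume (c) and put $\xi^n=n|\Gamma^n|$. By Lemma 6.2 and (4),

$$\int_0^1(\xi^n)^2d\bar C\le\Big(n^2\sum r_i^6\Big)^{2/3}\Big(n^2\sum v_i^3\Big)^{1/3}$$

is tight, and so is $\int\xi^nd|A|=\Theta_n$. The localization, (7) and (8) remain valid for $f\in\mathcal C^2$, and Taylor's formula gives $n|R^n|\le\kappa(\xi^n+n|E^{n(n)}|)$. Lemma 6.1 shows that $nE^n$ and $nU^n$ are $O_P(1)$. Hence $nU^n$ is an integral against $Y$ with integrand bounded by $\kappa\xi^n+O_P(1)$, so it has $(\star)$. This proves (a) and the rate.

Now let $d=1$ and, by symmetry, let $A$ be nondecreasing. Since $2S^n=(Y^{(n)})^2-C^{(n)}$, the quantity $|\Gamma^n|$ is comparable to $(Y^{(n)})^2+C^{(n)}$. Under the conditions of Theorem 4.1, $nN^n$ and $J^n$ are $O_P(1)$. Their finite variation parts $n\int(Y^{(n)})^2dA$ and $n\int C^{(n)}dA$ are nondecreasing. If either process is stopped on leaving $[-L,L]$, its finite variation part has expectation at most $L$. Hence $\Theta_n$ is tight. □

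**Theorem 4.4.** *Suppose that $A_t=\int_0^ta_s\,ds$ with $\int_0^1|a_s|^{3/2}ds<\infty$ a.s. The following are equivalent.*

(a) *$nU^n=O_P(1)$ for every $\mathcal C^\infty$ equation.*

(b) *$(Y,nU^n)$ converges in law for every $\mathcal C^2$ equation.*

(c) *Condition (2) holds.*

*The limit is then given by (15), with $K=K^H+\big(0,\frac12\int c\otimes dA\big)$.*

*Proof.* The implication (b) ⇒ (a) is trivial, and (a) ⇒ (c) follows from Theorem 4.1.

Assume (c). Hölder's inequality gives $n^{1/2}w_i^{3/2}\le\int_{I_i}|a|^{3/2}ds$. Hence $n\sum w_i^3\to0$, and

$$n\sum w_ih_i^2\le\Big(n^{1/2}\sum w_i^{3/2}\Big)^{2/3}\Big(n^2\sum h_i^6\Big)^{1/3}$$

is tight. By (5), $|\Gamma^n-\Gamma^n(H)|\le\kappa w_i(w_i+h_i)$ on $I_i$. So $\Theta_n$ is tight, and $K^n$ has $(\star)$. Write

$$D^n=n\int\Gamma^n(H)\otimes dA+n\int(\Gamma^n-\Gamma^n(H))\otimes dY .$$

By Lemma 6.3, the first term converges to $(0,\frac12\int c\otimes dA)$. The finite variation part of the second is at most $\kappa n\sum w_i^2(w_i+h_i)$, which tends to zero by the Cauchy–Schwarz inequality. Its quadratic variation is at most

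$$\kappa\Big(n^2\sum w_i^6\Big)^{1/3}\Big(n^2\sum(w_i+h_i)^6\Big)^{1/3}\Big(n^2\sum v_i^3\Big)^{1/3}, \tag{16}$$

which also tends to zero. The two results quoted from [12] complete the proof. □

## 5. Examples

In this section $d=1$ and $W$ is a Brownian motion.

**Example 5.1 (the exponent $3/2$ is optimal).** Let $Y_t=W_t+t^\alpha$ with $0<\alpha<1$. If $\alpha\ge1/3$, then $w_i\le\kappa n^{-1/3}i^{-2/3}$. So $\mathbb E\Theta_n\le\kappa(1+n\sum w_i^3)$ is bounded, and the rate is $1/n$. If $\alpha\le1/3$, then

$$nN^n_{1/n}=\frac n3Y_{1/n}^3-n\int_0^{1/n}Y_s\,ds=\tfrac13n^{1-3\alpha}(1+o_P(1)).$$

Thus the rate fails for $\alpha<1/3$. Since $a\in L^p$ whenever $p<1/(1-\alpha)$, Theorem 4.4 is false for every exponent below $3/2$.

For $\alpha=1/3$ the rate holds, but $K^n$ does not converge in law. So the rate and convergence in law, which are equivalent for local martingales, are not equivalent in general.

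**Example 5.2 (a singular drift changes the limit).** Let $Y=W+\ell$, where $\ell$ is the local time of $W$ at zero. Let $\zeta_i$ be one of

$$nW_{t_{i-1}}^2\Delta_i\ell,\qquad nW_{t_{i-1}}(\Delta_i\ell)^2,\qquad n(\Delta_i\ell)^3,\qquad \int_{I_i}\theta_n\,d\ell .$$

By scaling, the conditional mean of $\zeta_i$ given $\mathcal F_{t_{i-1}}$ is $n^{-1/2}G(\sqrt nW_{t_{i-1}})$, for a bounded function $G$ with Gaussian tails. Also $\sum_i\mathbb E\zeta_i^2=O(n^{-1/2})$. For bounded integrable $G$, it is shown in [5] that

$$n^{-1/2}\sum_{i\le nt}G(\sqrt nW_{t_{i-1}})\to\ell_t\int G(x)\,dx$$

uniformly in probability.

We have $\int\mathbb E_x[d\ell_s]\,dx=ds$, $\mathbb E_0\ell_t^2=t$ and $\ell_1^3=3\int_0^1(\ell_1-\ell_s)^2d\ell_s$. Using the heat kernel for the first case and symmetry for the second, the four integrals $\int G$ are $1/2$, $0$, $3/2$ and $1/2$.

On the support of $d\ell$ we have $Y^{(n)}_s=\ell_s^{(n)}-W_{n(s)}$. Therefore

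$$n\int(Y^{(n)})^2d\ell\to\ell,\qquad n\int C^{(n)}d\ell\to\ell/2 .$$

Since $n^2\sum\mathbb Ew_i^6=O(n^{-1/2})$, the bound (16) shows that the martingale part of $D^n$ is negligible. Hence $D^n\to(\ell/4,\ell)$, and $\Theta_n$ is tight. For every $\mathcal C^2$ equation, the limit is (15) with $K=K^H+(\ell/4,\ell)$. The formula of Theorem 4.4 would have given $(0,\ell/2)$ for the second summand.

**Example 5.3 (the pair $(A,C)$ does not determine the rate).** Let $W'$ be a Brownian motion independent of $W$, and let $p_k=P(W_1^2\ge k^3)$. For integers $n_k$ to be chosen, put

$$A=\sum_{k\ge1}A^k,\qquad dA^k_s=k^{-2}p_k^{-1}1\big\{(W_s^{(n_k)})^2\ge k^3(s-n_k(s))\big\}\,ds .$$

Then $\mathbb EA_1=\sum k^{-2}<\infty$. For fixed $k$ and $n_k\to\infty$, the law of large numbers gives $A^k_t\to k^{-2}t$ in $L^3$ and $\int_0^1\theta_{n_k}dA^k\to k^{-2}/2$ in probability. So we can choose $n_k$ increasing and so large that

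$$P\Big(n_k\int_0^1(W^{(n_k)})^2dA^k\le k/4\Big)\le1/k,\qquad \|\Delta_iA^k\|_{L^3}\le2k^{-2}n^{-2/3},$$

the second bound holding for all $i\le n\le p_k^{-3}$. For $n>p_k^{-3}$ it holds trivially. It follows that $n\sum_i\mathbb E(\Delta_iA)^3$ is bounded.

For $Y'=W'+A$, independence shows that $\mathbb E\Theta_n$ is bounded, so the rate is $1/n$. For $Y=W+A$, we have

$$n\int_0^1(Y^{(n)})^2dA\ge\frac n2\int_0^1(W^{(n)})^2dA-\frac n3\sum_i(\Delta_iA)^3,$$

which is not tight. By Theorem 4.3, the rate fails for some $\mathcal C^\infty$ equation. Yet $Y$ and $Y'$ have the same absolutely continuous drift and the same quadratic variation.

**Example 5.4 (smoothness matters, and $(\star)$ is not necessary).** Let $u_k$, $k\ge1$, be $\mathcal F_0$-measurable and uniform on $[1,2]$. Put $\eta_k=2^{-10k}$ and $\omega_k=2^{29k}u_k$. Let $Y^k_t=\eta_k\sin(\omega_k(t-2^{-k}))$ during $2^{9k}$ full periods starting at time $2^{-k}$, and let $Y^k=0$ elsewhere. These waves have disjoint supports, and $Y=\sum Y^k$ is continuous with total variation $4$. Here $6M^n=3N^n=\sum_i(\Delta_iY)^3$, with increments stopped at time $t$.

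Each wave contains an endpoint of at most three cells that are not complete cells inside its support. On any cell,

$$n|\Delta_iY^k|^3\le4\eta_k^3\omega_k\le8\cdot2^{-k}.$$

On the complete cells inside the $k$th wave, the increments have the form $2\eta_k\sin x\,\cos(\phi+2ix)$, with $x=\omega_k/2n$. Use $4\cos^3\phi=3\cos\phi+\cos3\phi$, sum the geometric series, and note that $n\sin^2x\le\omega_k/2$. This gives

$$(nN^n)^*\le\kappa\sum_k\frac{2^{-k}}{|3-4\sin^2(\omega_k/2n)|}.$$

The denominator has only simple zeros, and they are away from the origin. So the square root of the right side has expectation bounded in $n$. Theorem 4.1 gives the rate $1/n$ for every $\mathcal C^4$ equation.

Now take $dX^1=dY$ and $dX^2=F(X^1)\,dY$, started at $0$, where $F\in\mathcal C^2$ equals $\operatorname{sgn}(y)|y|^{5/2}$ on $[-1,1]$. On a cell over which $Y$ moves from $x$ to $y$, the error changes by $-e(x,y)$, where

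$$e(x,y)=\int_x^y[F(z)-F(x)-F'(x)(z-x)]\,dz .$$

For $x\ne y$ in $[-1,1]$, strict convexity of $F'$ gives

$$e(x,y)+e(y,x)=(y-x)^2\Big[\frac1{y-x}\int_x^yF'(z)\,dz-\frac{F'(x)+F'(y)}2\Big]<0 .$$

By the symmetry $\phi\mapsto\pi-u-\phi$, we therefore have

$$\bar e(u):=\int_0^{2\pi}e(\sin\phi,\sin(\phi+u))\,d\phi<0\qquad\text{for }1\le u\le2 .$$

Take $n=2^{29k}$. By homogeneity and equidistribution, the increment of the second coordinate of $nU^n$ over the complete cells of the $k$th wave is $2^{3k}(|\bar e(u_k)|/u_k+o_P(1))$. So the rate fails for this $\mathcal C^2$ equation. By Theorem 4.3, $K^n$ does not have $(\star)$.

## 6. Some lemmas

The first lemma is a standard form of Gronwall's inequality.

**Lemma 6.1.** *Let $V^n=Q^n+\int F^ndY$, where $Q^n=O_P(1)$ is continuous and adapted. Suppose that $|F^n_s|\le\xi^n_s+\kappa\sup_{u\le s}|V^n_u|$, where $\xi^n\ge0$ is predictable and $\int_0^1(\xi^n)^2d\bar C+\int_0^1\xi^nd|A|$ is tight. Then $V^n=O_P(1)$.*

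*Proof.* Split $F^n$ into two parts, bounded respectively by the two terms. The integral of the first is $O_P(1)$ and can be absorbed in $Q^n$.

Stop when $|Q^n|$ or $t+\bar C_t+|A|_t$ reaches $L$. Let $\tau(u)$ be the inverse of the latter process, and put $\varphi(u)=\mathbb E\sup_{t\le\tau(u)}|V^n_t|^2$. A further stopping, removed at the end, makes $\varphi$ finite. Doob's inequality and the Cauchy–Schwarz inequality give $\varphi(u)\le2L^2+\kappa_L\int_0^u\varphi$. Hence $\varphi(L)$ is bounded uniformly in $n$. Now let $L\to\infty$. □

**Lemma 6.2.** *If (2) holds and $\Theta_n$ is tight, then $n^2\sum r_i^6$ is tight. In particular, (2) alone implies that $n^2\sum h_i^6$ is tight.*

*Proof.* By stopping, we may assume that $Y$, $\int YdY^\tau$, $\int|c|^3ds$ and $\Theta_n$ are bounded by a constant. Put $\vartheta_i=\int_{I_i}|\Gamma^n|\,d|A|$.

On $I_i$, apply Itô's formula to $|\Gamma^n|^2=|S^n|^2+|Y^{(n)}|^4$. It gives a $dY$ integrand bounded by $\kappa|\Gamma^n|^{3/2}$ and a $d\bar C$ integrand bounded by $\kappa|\Gamma^n|$. The Burkholder–Davis–Gundy inequality with exponent $3/2$ yields

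$$\mathbb Er_i^6\le\kappa\,\mathbb E\big[(r_i\vartheta_i)^{3/2}+(r_i^2v_i)^{3/2}+(r_i^6v_i)^{3/4}\big].$$

By Young's inequality, $\mathbb Er_i^6\le\kappa\,\mathbb E(\vartheta_i^2+v_i^3)$. Sum over $i$, and use $n^2\sum\vartheta_i^2\le\Theta_n^2$ and (4). □

**Lemma 6.3.** *Assume (2). For any measurable process $u$ with paths in $L^{3/2}[0,1]$,*

$$\int_0^t\big[n\Gamma^n_s(H)-(0,c_s/2)\big]u_s\,ds=o_P(1).$$

*Proof.* The quantities $\int_0^1|n\Gamma^n(H)|^3ds\le n^2\sum h_i^6$ are tight. By Hölder's inequality and approximation of $u$ by step functions, it suffices to treat $u=1$ and a fixed $t$.

Stop as in the proof of Lemma 6.2, so that $\sum\mathbb Eh_i^6\le\kappa n^{-2}$. The variables $n\int_{I_i}S^n(H)\,ds$ are martingale differences bounded by $h_i^2$, and $\sum\mathbb Eh_i^4\le\kappa/n$. So $n\int_0^tS^n(H)\,ds\to0$ in probability. Finally, $H^{(n)}H^{(n)\tau}=S^n(H)+S^n(H)^\tau+C^{(n)}$ and $n\int_0^tC^{(n)}ds\to C_t/2$. □

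In the remaining lemmas all processes are real, $L\ge1$, and $\kappa$ depends only on $L$. The grids with $m\le n<2m$ have at most $2m^2$ points in total.

**Lemma 6.4.** *For $m\ge2$, there is a set of at most $\exp(\kappa m^{2/3}\log m)$ vectors in $\mathbb R^m$ with the following property. Let $c\ge0$ satisfy $\int_0^1c^2ds\le L$, let $C=\int c\,ds$, and let $A$ be continuous with $A_0=0$ and $|A|_1\le L$. Then $(n\int_0^1C^{(n)}dA)_{m\le n<2m}$ is within $\|\cdot\|_m$-distance $\kappa$ of this set.*

*Proof.* Split $c$ at the level $m^{1/3}$. It suffices to treat separately the cases $c\le m^{1/3}$ and $C_1\le Lm^{-1/3}$.

In the first case we use Maurey's sampling argument [11]. Our vector is the integral of the vectors

$$\big(\tfrac nm1\{n(s)<u\}\big)_{m\le n<2m}$$

against the signed measure $m1\{0\le s-u\le1/m\}\,c_u\,du\,dA_s$, whose mass is at most $Lm^{1/3}$. There are at most $4m^4$ such vectors, each of norm at most $2$.

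So our vector is $Lm^{1/3}$ times a convex combination of these vectors, their negatives and $0$. Average $\lceil m^{2/3}\rceil$ independent samples from this combination. The resulting approximation has mean square error at most $4L^2$. Hence some such average is within distance $2L$, and there are at most $(8m^4+1)^{\lceil m^{2/3}\rceil}$ averages.

In the second case, write

$$\int_0^1C^{(n)}dA=\int_0^1C\,dA-\sum_iC_{t_{i-1}}\Delta_iA .$$

The first term is bounded by $L^2$ and does not depend on $n$. Round it to a multiple of $1/m$.

In the sum, round $C$ down to multiples of $1/m$, and round the two monotone parts of $A$ down to multiples of $m^{-2/3}$. The first operation changes the sum by at most $L/m$. By summation by parts, the second changes it by at most $2m^{-2/3}C_1\le2L/m$.

Each of the three rounded functions makes at most $Lm^{2/3}$ unit steps. So each has at most $(2m^2+1)^{Lm^{2/3}}$ possible restrictions to the grid points. □

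The next lemma must avoid any factor $\log m$, because its bound competes with an exponent of order $m$.

**Lemma 6.5.** *Let $0<\varepsilon\le1$. Let $H$ be a continuous martingale, null at zero, with $[H,H]=C=\int c\,ds$, $C_1\le\varepsilon$ and $\int_0^1c^2ds\le L$. Put $x_n=n\int_0^1C^{(n)}dH$. For large $m$ there are a deterministic set $\mathcal Z\subset\mathbb R^m$ and an event $\Omega'$ such that*

$$\log\#\mathcal Z\le\kappa\sqrt\varepsilon\,m,\qquad P(\Omega')\ge1-2\sqrt\varepsilon,\qquad \mathbb E\Big[\min_{z\in\mathcal Z}\|x-z\|_m^2\,1_{\Omega'}\Big]\le\kappa .$$

*Proof.* We move the grid points to a short list of stopping times. We then round the values of $H$ at those times and count the possible outcomes.

**Step 1: the stopping times.** Let $T_k=\inf\{t:C_t\ge k/m\}\wedge1$, and let $k_*$ be the first $k$ with $T_k=1$. Then $k_*\le\bar k:=\lfloor\varepsilon m\rfloor+1\le2\varepsilon m$ for large $m$.

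Let $\lambda_p$ be the number of $T_1,\dots,T_{k_*}$ in the window $Q_p=((p-1)/m,p/m]$. Put $\mu_p=1+\lambda_{p-1}+\lambda_p+\lambda_{p+1}$, with $\lambda_0=\lambda_{m+1}=0$. Since $\lambda_p\le2+m\int_{Q_p}c\,ds$, we have

$$\sum_p\mu_p^2\le\kappa m . \tag{17}$$

For each $p$, list the pairs $(n,i)$ with $m\le n<2m$ and $i/n\in Q_p$, in nondecreasing order of $i/n$. Break ties by a fixed rule. Each list has at most $2m$ entries.

Suppose that $1\le k<k_*$ and that $T_k$ is the $j$th of the stopping times in $Q_p$. Let $\nu_k$ be the number of entries of list $p$ with $i/n\le T_k$. Round $\nu_k$ down to a multiple $\hat\nu_k$ of $\lceil m/j^2\rceil$. Then $\nu_k-\hat\nu_k\le m/j^2$, and $\hat\nu_k$ has at most $3j^2$ possible values.

Say that step $k$ *passes* the first $\hat\nu_k$ entries of list $p$ and all entries of earlier lists. Step $k_*$ passes every entry.

For fixed $n$, let $\hat k_i$ be the first step that passes $(n,i)$, and let $k_i$ be the first $k$ with $T_k\ge t_i$. Put $k_0=\hat k_0=0$ and $e_{n,i}=\hat k_i-k_i$.

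Whether step $k$ passes a given entry is known at time $T_k$. So the $\tau_i=T_{\hat k_i}$ are stopping times. They are nondecreasing in $i$, with $\tau_0=0$, $\tau_i\ge t_i$ and $\tau_n=1$.

Let $t_i\in Q_p$ and $k_i\le k<\hat k_i$. Then $T_k\in Q_p$, and the rank of $(n,i)$ in list $p$ lies in $(\hat\nu_k,\nu_k]$. Therefore

$$0\le e_{n,i}\le\lambda_p,\qquad \sum_{(n,i)\text{ in list }p}(1+e_{n,i})\le2m+m\sum_jj^{-2}\le4m . \tag{18}$$

Put $\delta_i=C_{\tau_i}-C_{t_i}$ and $v_{n+1}=0$. The process $C$ increases by at most $1/m$ between consecutive $T_k$. So, for $t_i\in Q_p$,

$$m\delta_i\le1+e_{n,i}\le\mu_p,\qquad m(v_i+v_{i+1})\le\mu_p,\qquad \hat k_i-\hat k_{i-1}\le2\mu_p . \tag{19}$$

**Step 2: moving the grid.** We have $x_n=n\int_0^1C\,dH-n\Sigma_n$, where $\Sigma_n=\sum_iC_{t_{i-1}}\Delta_iH$. Compare this with

$$\hat\Sigma_n=\sum_iC_{\tau_{i-1}}(H_{\tau_i}-H_{\tau_{i-1}}).$$

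Both sums are stochastic integrals against $H$. Consider their integrands at $s\in(\tau_{i-1},\tau_i]$. If $s\le t_i$, they differ by $\delta_{i-1}$, and these $s$ have $dC$-measure at most $v_i$. If $s>t_i$, both lie in $[C_{t_{i-1}},C_{\tau_i}]$, and these $s$ have $dC$-measure at most $\delta_i$.

By the Itô isometry and (19),

$$\mathbb E(\Sigma_n-\hat\Sigma_n)^2\le\mathbb E\sum_i\big[\delta_i^2v_{i+1}+\delta_i(v_i+\delta_i)^2\big]\le\frac5{m^3}\,\mathbb E\sum_p\mu_p^2\sum_{i:\,t_i\in Q_p}(1+e_{n,i}).$$

Multiply by $n^2$ and average over $n$. By (17) and (18),

$$\mathbb E\big\|\big(n(\Sigma_n-\hat\Sigma_n)\big)_n\big\|_m^2\le\kappa .$$

**Step 3: rounding the values.** For $k<k_*$ we have $C_{T_k}=k/m$. Summation by parts gives

$$n\int_0^1C\,dH-n\hat\Sigma_n=n\beta+\frac nm\sum_i(\hat k_i-\hat k_{i-1})H_{T_{\hat k_i}},\qquad \beta=\int_0^1C\,dH-\frac{k_*}mH_1 . \tag{20}$$

For large $m$, we have $|\beta|\le m$ outside an event of probability at most $\sqrt\varepsilon$. Round $\beta$ to a multiple of $1/m$. This changes (20) by at most $2$.

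Fix $\omega$. Round each $H_{T_k}$, $1\le k\le\bar k$, to a neighboring point of $m^{-1/2}\mathbb Z$, at random, independently and without bias. In (20), the indices $\hat k_i$ with nonzero coefficients are distinct. So for each $n$, by (19) and (17), the mean square change is at most

$$\frac1m\sum_i(\hat k_i-\hat k_{i-1})^2\le\frac8m\sum_p\mu_p^2\le\kappa .$$

Hence some rounding changes the vector (20) by at most $\kappa$ in $\|\cdot\|_m$.

We have $\mathbb E|H_{T_k}-H_{T_{k-1}}|\le m^{-1/2}$. By Markov's inequality, outside an event of probability at most $\sqrt\varepsilon$, the following holds for every rounding. The increments of the rounded sequence, multiplied by $\sqrt m$, form a point of $\mathbb Z^{\bar k}$ with $\ell^1$ norm at most $\bar k(\varepsilon^{-1/2}+2)$. Let $\Omega'$ be the complement of the two exceptional events.

**Step 4: counting.** On $\Omega'$, the approximating vector is determined by four pieces of data.

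- The rounded $\beta$ has at most $2m^2+1$ values.
- The integer vector from Step 3 has at most $2^{\bar k(\varepsilon^{-1/2}+4)}\le e^{\kappa\sqrt\varepsilon m}$ values.
- The sequence $(\lambda_p)$ has at most $\binom{m+\bar k}{\bar k}\le e^{\kappa\sqrt\varepsilon m}$ values.
- Given $(\lambda_p)$, the logarithm of the number of sequences $(\hat\nu_k)$ is at most

$$\sum_{p:\,\lambda_p\ge1}\lambda_p\log(3\lambda_p^2)\le3\sum_p\lambda_p^{3/2}\le3\Big(\bar k\sum_p\lambda_p^2\Big)^{1/2}\le\kappa\sqrt\varepsilon\,m .$$

The last two pieces of data determine $\hat k_i$ for all $n$ and $i$. Let $\mathcal Z$ be the set of vectors arising from data that satisfy these bounds and (17). □

**Lemma 6.6.** *Let $\rho\ge1$ and $b>0$. Let $u\ge0$ be a deterministic function in $L^2[0,1]$ with $\|u\wedge b\|_{L^2}\ge50\rho$. For large $m$ and every $z\in\mathbb R^m$,*

$$P\Big(\Big|\int_0^1u\psi_n\,dW+z_n\Big|\le2\rho\text{ for at least half of the }n\in[m,2m)\Big)\le e^{-m/(32b^2)} .$$

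*Proof.* The Gaussian vector in question has the law of the corresponding vector for $u\wedge b$ plus an independent Gaussian vector. Conditioning on the latter and absorbing it in $z$, we may assume $u\le b$.

The variance of $G_n=\int u\psi_n\,dW$ tends to $\|u\|_{L^2}^2/12$. So its standard deviation is at least $12.5\rho$ for large $n$. Take a $1$-Lipschitz function $\varphi$ with $1_{[-2\rho,2\rho]}\le\varphi\le1_{[-3\rho,3\rho]}$, and put $\Psi=\sum_n\varphi(G_n+z_n)$. Bounding the Gaussian density gives $\mathbb E\Psi\le m/4$.

Franel's formula [1] states that

$$\int_0^1\psi_n\psi_{n'}\,ds=\frac{\gcd(n,n')^2}{12nn'} .$$

Thus, whenever all $|\gamma_n|\le1$,

$$\Big\|u\sum_n\gamma_n\psi_n\Big\|_{L^2}^2\le\frac{b^2}{12m^2}\sum_{j<2m}j^2\Big(\frac{2m}j\Big)^2\le b^2m .$$

So $\Psi$ is a $b\sqrt m$-Lipschitz function of a standard Gaussian vector. For such a function, the Gaussian concentration inequality [9] gives $P(\Psi-\mathbb E\Psi\ge t)\le\exp(-t^2/(2b^2m))$. Take $t=m/4$. □

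## References

[1] Franel, J. (1924). Les suites de Farey et le problème des nombres premiers. *Nachr. Ges. Wiss. Göttingen Math.-Phys. Kl.* 198–201.

[2] Fukasawa, M. (2011). Discretization error of stochastic integrals. *Ann. Appl. Probab.* **21** 1436–1465.

[3] Fukasawa, M. and Obłój, J. (2020). Efficient discretisation of stochastic differential equations. *Stochastics* **92** 833–851.

[4] Hirokane, M. (2026). Asymptotic error distributions for Euler–Maruyama schemes with additive semimartingale noise. arXiv:2610.20225.

[5] Jacod, J. (1998). Rates of convergence to the local time of a diffusion. *Ann. Inst. H. Poincaré Probab. Statist.* **34** 505–544.

[6] Jacod, J. and Protter, P. (1998). Asymptotic error distributions for the Euler method for stochastic differential equations. *Ann. Probab.* **26** 267–307.

[7] Kurtz, T. G. and Protter, P. (1991). Weak limit theorems for stochastic integrals and stochastic differential equations. *Ann. Probab.* **19** 1035–1070.

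[8] Kurtz, T. G. and Protter, P. (1991). Wong–Zakai corrections, random evolutions, and simulation schemes for SDEs. In *Stochastic Analysis* 331–346. Academic Press, Boston.

[9] Ledoux, M. (2001). *The Concentration of Measure Phenomenon.* Amer. Math. Soc., Providence, RI.

[10] Liu, S., Hu, Y. and Gao, H. (2024). Limit error distributions of Milstein scheme for stochastic Volterra equations with singular kernels. arXiv:2412.11126.

[11] Pisier, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle 1980–1981*, Exp. 5. École Polytechnique, Palaiseau.

[12] Yan, L. (2005). Asymptotic error for the Milstein scheme for SDEs driven by continuous semimartingales. *Ann. Appl. Probab.* **15** 2706–2738.
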